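\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\title{Hochschild and cyclic homology of Yang-Mills algebras\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Hochschild and cyclic homology of the Yang-Mills algebra $\YM(n)$, $n\geq3$, over every field. The answer was known in characteristic zero, by work of Movshev and of Herscovich and Solotar. We also find all the odd torsion in the Hochschild homology over $\ZZ$. It lies in $HH_0$, and its $p$-primary part consists of $(\ZZ/p)^n$ in each weight $3p^l$ and $(\ZZ/p)^{n(n-1)/2}$ in each weight $4p^l$, for $l\geq1$. The proof rests on a new computation of the outer derivations, valid in every characteristic other than two, and on a Cartier isomorphism for simplicial resolutions.
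\end{abstract}

\section{Introduction}

The Hochschild cohomology of an algebra records its center, its infinitesimal symmetries and its deformations. For a graded algebra in characteristic zero, the highest Hochschild homology groups often determine the remaining ones, because Connes' exact sequence breaks into short pieces. In positive characteristic this fails, and new classes appear. This article determines them for the Yang-Mills algebras.

Let $k$ be a commutative ring. The \emph{Yang-Mills algebra} of A.~Connes and M.~Dubois-Violette \cite{CD} is
\[
\YM(n)_k=k\langle x_1,\dots,x_n\rangle/(r_1,\dots,r_n),\qquad r_j=\sum_{i=1}^n[x_i,[x_i,x_j]].
\]
Its relations are the Yang-Mills equations for covariant derivatives on flat space. We give each $x_i$ weight one, and we put $q=\sum_ix_i^2$ and $\nu=n(n-1)/2$.

Over a field of characteristic zero, the Hochschild and cyclic homology of this algebra were computed by M.~Movshev \cite{Mov} and by E.~Herscovich and A.~Solotar \cite[Thm.~1.1]{HS2}. The proof in \cite{HS2} uses symmetrization in the enveloping algebra, complete reducibility for $\so(n)$, the Poincar\'e lemma and the vanishing of Connes' periodicity map. None of these is available in characteristic $p$, and we know of no earlier computation in that case. The closest result is for another family of algebras. T.~Schedler \cite{Sch}, proving a conjecture of Hesselholt and Rains, showed that the torsion in $HH_0$ of the integral preprojective algebra of a quiver which is neither Dynkin nor extended Dynkin consists of one copy of $\ZZ/p$ in each weight $2p^l$.

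We first prove that the center and the outer derivations do not change in odd characteristic.

\begin{theorem}\label{thm:der}
Let $n\geq3$ and let $k$ be a field of characteristic different from $2$. The center of $\YM(n)_k$ is $k$, and
\[
HH^1(\YM(n)_k)\simeq k^n\rtimes(\so(n)\times k).
\]
Here $k^n$ has weight $-1$ and is spanned by the derivations $\partial_i\colon x_j\mapsto\delta_{ij}$, while $\so(n)\times k$ has weight $0$ and acts by rotations and dilations.
\end{theorem}

The other groups do change. We write $Y(t)$ for the Hilbert series of a graded space $Y$ and $\varphi$ for Euler's function, and we set
\begin{gather*}
\chi(t)=-\sum_{l\geq1}\frac{\varphi(l)}{l}\log(1-nt^l+nt^{3l}-t^{4l}),\qquad
\tau_p(t)=\sum_{l\geq1}\bigl(nt^{3p^l}+\nu t^{4p^l}\bigr),\qquad \tau_0(t)=0,\\
h(t)=\frac1{1-t^2}\Bigl(1-\sum_{l\geq1}\frac{\varphi(l)}{l}\log(1-nt^l+t^{2l})\Bigr).
\end{gather*}
Our main theorem removes all hypotheses on the field from \cite[Thm.~1.1]{HS2}.

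\begin{theorem}\label{thm:main}
Let $n\geq3$, let $k$ be any field, of characteristic $p\geq0$, and let $A=\YM(n)_k$. Put $P(t)=0$ if $p=0$, and
\[
P(t)=HH_0(A)(t^p)+HH_2(A)(t^p)-1\qquad\text{if }p>0.
\]
If $p\neq2$, then
\begin{align*}
HH_3(A)(t)&=t^4,\\
HH_2(A)(t)&=nt^3+(\nu+1)t^4,\\
HH_1(A)(t)&=\chi(t)+2nt^3+(2\nu-1)t^4+\tau_p(t),\\
HH_0(A)(t)&=1+\chi(t)+nt^3+(\nu-1)t^4+\tau_p(t),\\
HC_2(A)(t)&=1+t^4+P(t),\\
HC_1(A)(t)&=nt^3+\nu t^4+P(t).
\end{align*}
If $p=2$, then the center of $A$ is $k[q]$, and
\begin{align*}
HH_3(A)(t)&=t^4/(1-t^2),\\
HH_2(A)(t)&=t^2(h(t)-1),\\
HH_1(A)(t)&=(1+t^2)h(t)-1/(1-t^2),\\
HH_0(A)(t)&=h(t),\\
HC_2(A)(t)&=1+t^4/(1-t^4)+P(t),\\
HC_1(A)(t)&=t^2h(t)+h(t^2)-1-t^2/(1-t^4).
\end{align*}
In all cases $HC_0(A)=HH_0(A)$, and $HC_{3+2i}(A)(t)=P(t)$ and $HC_{4+2i}(A)(t)=1+P(t)$ for $i\geq0$. Moreover $HH_i(A)=0$ for $i\geq4$, and $HH^i(A)(t)=t^{-4}HH_{3-i}(A)(t)$ for all $i$.
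\end{theorem}

The term $\tau_p$ comes from the following result over the integers.

\begin{theorem}\label{thm:int}
Let $n\geq3$ and $A=\YM(n)_\ZZ$.
\begin{itemize}
\item[(i)] For an odd prime $p$, the $p$-primary torsion of $HH_0(A)$ is $(\ZZ/p)^n$ in weight $3p^l$ and $(\ZZ/p)^\nu$ in weight $4p^l$, for every $l\geq1$, and is zero in all other weights.
\item[(ii)] The group $HH_1(A)$ has no odd torsion, and $HH_3(A)\simeq\ZZ$.
\item[(iii)] For $m\geq1$, the torsion of $HH_2(A)$ in weight $2m+4$ is cyclic, of order the largest power of $2$ dividing $2m$. There is no torsion in other weights.
\end{itemize}
\end{theorem}

By universal coefficients, this gives the Hochschild homology and cohomology over every commutative ring containing $1/2$. Theorem \ref{thm:main} also gives, in each weight, the number of $2$-primary cyclic summands of $HH_0$ and $HH_1$ over $\ZZ$. We do not determine their orders.

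The proof of Theorem \ref{thm:der} starts, as in \cite{Mov,HS2}, from the filtration by powers of the commutator ideal. In place of the associated spectral sequence, we test a derivation on triangular matrices of size three and four. The idea is borrowed from the Coleman-Mandula theorem \cite{CM}: a symmetry must preserve the scattering amplitudes, and this is very restrictive. To pass from $HH_2$ and $HH_3$ to the other groups, we compare the weights $m$ and $pm$ by means of noncommutative Cartier isomorphisms of the kind introduced by D.~Kaledin \cite{Kal1,Kal2,Kal3}. The results in characteristic zero are not used.

Section \ref{sec:gen} contains the basic homological properties of $\YM(n)$. In Section \ref{sec:W} we study the powers of the commutator ideal and compute the center. Section \ref{sec:hh1} completes the proof of Theorem \ref{thm:der}. Theorems \ref{thm:main} and \ref{thm:int} are proved in Section \ref{sec:hh}.

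Throughout, $n\geq3$. The component of weight $m$ of a graded module $Y$ is $Y_m$, and $Y[j]_m=Y_{m+j}$. For $n$-tuples we write $u\cdot v=\sum_iu_iv_i$ and $q(u)=u\cdot u$, and we call $u$ \emph{null} if $q(u)=0$. All the Hilbert series are unchanged by field extensions, so we may use any convenient field of the given characteristic.

\section{Homological properties}\label{sec:gen}

Let $A=\YM(n)_k$, and write $F_{ij}=[x_i,x_j]$ and $\nabla_i=\ad x_i$. In characteristic zero the next proposition is known; see \cite{CD} and \cite[\S2]{HS2}.

\begin{proposition}\label{prop:res}
Let $k$ be a commutative ring. Then $A$ is a free graded $k$-module, with
\[
A(t)^{-1}=1-nt+nt^3-t^4=(1-t^2)(1-nt+t^2).
\]
The Hochschild cohomology of $A$ with coefficients in a bimodule $Y$ is the cohomology of
\begin{equation}\label{eq:complex}
Y\xrightarrow{d^0}Y^n\xrightarrow{d^1}Y^n\xrightarrow{d^2}Y,
\end{equation}
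where $(d^0y)_j=\nabla_jy$, $d^2a=\sum_j\nabla_ja_j$ and
\[
(d^1a)_j=\sum_i\bigl(\nabla_i^2a_j-2\nabla_i\nabla_ja_i+\nabla_j\nabla_ia_i\bigr).
\]
A derivation $D$ corresponds to the cocycle $(Dx_j)_j$. Furthermore, $HH^i(A)\simeq HH_{3-i}(A)[4]$ for all $i\in\ZZ$.
\end{proposition}

\begin{proof}
Order words by length and then lexicographically, with $x_n>\dots>x_1$. The leading words of the relations are $x_n^2x_j$, for $j<n$, and $x_nx_{n-1}^2$, all with coefficient $1$. The only overlap is $x_n^2x_{n-1}^2$. It is resolved by the identity $\sum_j[x_j,r_j]=0$, which holds in the free algebra over $\ZZ$. Hence $A$ is free, by the diamond lemma \cite{Ber}.

Over a field, Anick's resolution \cite{An} of the trivial module has $1,n,n,1$ generators, of weights $0,1,3,4$. It is therefore minimal, and it gives $A(t)$. Let $V$ and $U$ be the spans of the $x_i$ and of the $r_j$. Extend the usual exact sequence of a presentation to the complex
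\[
0\to A\otimes A[-4]\to A\otimes U\otimes A\to A\otimes V\otimes A\to A\otimes A\to A\to0,
\]
by $1\otimes1\mapsto\sum_j(x_j\otimes r_j\otimes1-1\otimes r_j\otimes x_j)$. Over a field, $-\otimes_Ak$ turns it into the minimal resolution of $k$, so it is exact by Nakayama's lemma. It is then exact over $\ZZ$, and hence over any $k$. It yields \eqref{eq:complex}. The complex for homology is obtained from \eqref{eq:complex} by transposing the matrices, reversing the products and replacing $\nabla_i$ by $-\nabla_i$. Up to signs, this gives \eqref{eq:complex} again.
\end{proof}

\section{The commutator ideal}\label{sec:W}

In this section and the next, $k$ is an algebraically closed field of characteristic different from $2$. Let $J\subset A$ be the ideal generated by the $F_{ij}$, let $S=A/J=k[x]$, and let $M=J/J^2$. We regard $S$-bimodules as $k[x,y]$-modules, with $x$ acting on the left and $y$ on the right. Thus $\nabla_i$ acts as $\xi_i=x_i-y_i$. Put
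\[
W=\{w\in k[\xi]^n:\xi\cdot w=0\}\big/\{q(\xi)w-(\xi\cdot w)\xi:w\in k[\xi]^n\},\qquad \OO=k[\xi]/(q(\xi)).
\]
The ring $\OO$ is a normal Cohen-Macaulay domain of dimension $n-1\geq2$. The module $W$ is the module $W(n)$ of \cite{HS1,HS2}, and the results of this section have characteristic zero counterparts in \cite{Mov} and \cite[\S3]{HS2}.

\begin{lemma}\label{lem:W}
\begin{itemize}
\item[(i)] For $i\geq1$ we have $J^i/J^{i+1}\simeq W^{\otimes i}\otimes k[y]$, and $\nabla_j$ acts on it as the sum $\zeta_j$ of the actions of $\xi_j$ on the $i$ factors.
\item[(ii)] The map $w\mapsto\xi\wedge w$ embeds $W$ in the free $\OO$-module $\bigwedge^2\OO^n$.
\item[(iii)] The space $\Ext^1_{k[\xi]}(k,W)$ is zero if $n\geq4$, and has dimension at most one if $n=3$.
\end{itemize}
\end{lemma}

\begin{proof}
If $q(\xi)w=(\xi\cdot w)\xi$ in $k[\xi]^n$, then $\xi\wedge w=0$, so $w\in k[\xi]\xi$. By the resolution above, this says that $\Tor_2^A(S,k)=0$. Hence $J$ is a free right $A$-module, and $J^i/J^{i+1}$ is the $i$-th tensor power of $M$ over $S$. The same resolution gives $M=\Tor_1^A(S,S)=W\otimes k[y]$. This proves (i).

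Suppose that $\xi\cdot w=0$ and $\xi\wedge w\equiv0$ modulo $q(\xi)$. Since $\OO$ has depth at least two, $w=a\xi+q(\xi)u$ for some $a$ and $u$. Then $\xi\cdot w=0$ forces $a=-\xi\cdot u$, which proves (ii).

Write $W=Z/I$ as in its definition. The module $Z$ is a second syzygy, so $\Ext^1(k,Z)=0$. Also $I\simeq k[\xi]^n/k[\xi]\xi$ and $\Ext^2(k,k[\xi])=0$. We obtain injections $\Ext^1(k,W)\hookrightarrow\Ext^2(k,I)\hookrightarrow\Ext^3(k,k[\xi])$, and (iii) follows.
\end{proof}

Let $x,y,u\in k^n$, with $x-y$ nonzero, null and orthogonal to $u$. The matrices
\begin{equation}\label{eq:two}
X_j=\begin{pmatrix}x_j&u_j\\0&y_j\end{pmatrix}
\end{equation}
define a representation of $A$. If $a\in J$ has class $w\in M$, the upper right entry of $a(X)$ is $w(x,y)\cdot u$. By Lemma \ref{lem:W}(ii), an element of $J$ which vanishes in all the representations \eqref{eq:two} lies in $J^2$.

\begin{proposition}\label{prop:vanish}
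The center of $A$ is $k$, and every derivation of $A$ with image in $J^2$ is inner.
\end{proposition}

\begin{proof}
Let $Y=J^i/J^{i+1}$, with $i\geq1$. It is a nonzero submodule of a free module over the domain $\OO^{\otimes i}[y]$. In particular $\zeta_1$ is injective on $Y$, so $J$ contains no nonzero central element. If $f\in S$ is the image of a central element, then $f(x)-f(y)$ kills $M$. Thus $f$ is invariant under translation by null vectors. These span $k^n$, so $f$ is constant. This proves the first claim.

Now let $i\geq2$, and let $a\in Y^n$ be a cocycle of \eqref{eq:complex}, so that $q(\zeta)a=(\zeta\cdot a)\zeta$. The element $q(\zeta)$ is nonzero in $\OO^{\otimes i}$, hence $\zeta\wedge a=0$. Thus $a$ is a $1$-cocycle of the Koszul complex of $\zeta_1,\dots,\zeta_n$. To see that it is a coboundary, it suffices to show that the two elements $\zeta_\pm=\zeta_1\pm\sqrt{-1}\,\zeta_2$ form a regular sequence on $Y$.

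The torus $\mathrm{SO}(2)$ gives $W$ a second grading, in which $\xi_\pm=\xi_1\pm\sqrt{-1}\,\xi_2$ has degree $\pm1$. Write $Y=W\otimes Y'$, and filter $Y$ by this degree in the first factor. The filtration is finite in each weight. The leading terms of $\zeta_+$ and $\zeta_-$ are $\xi_+\otimes1$ and $1\otimes\zeta_-$. These act injectively on different tensor factors, so they form a regular sequence. Hence so do $\zeta_+$ and $\zeta_-$.

A homogeneous derivation with image in $J^i$ is therefore inner modulo one of the same weight with image in $J^{i+1}$. As $J^i$ lives in weights at least $2i$, the second claim follows.
\end{proof}

\section{Computation of the outer derivations}\label{sec:hh1}

\subsection{The symbol of a derivation}

A derivation $D$ of $A$ preserves $J$. It thus induces a vector field $\eta=(\eta_1,\dots,\eta_n)\in S^n$, which we call its \emph{symbol}. Inner derivations have symbol zero.

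\begin{proposition}\label{prop:symbol}
Every symbol is the symbol of a unique element of $k^n\rtimes(\so(n)\times k)$.
\end{proposition}

\begin{proof}
Uniqueness is clear. Let $D$ be homogeneous, with symbol $\eta$ of degree $d$. It acts on $M$ compatibly with the vector field $(\eta(x),\eta(y))$, so this vector field preserves the annihilator of $M$. That is,
\begin{equation}\label{eq:cone}
(x-y)\cdot(\eta(x)-\eta(y))=q(x-y)H(x,y)
\end{equation}
for some polynomial $H$. If $d=0$, there is nothing to prove. If $d=1$, then $x\cdot\eta(x)$ is a constant multiple of $q(x)$, so $\eta\in\so(n)\times k$. It remains to show that $\eta=0$ if $d\geq2$.

Let $d=2$, and write $H=H_0(x)+g\cdot y$ with $g\in k^n$. The terms of degrees $0$ and $1$ in $y$ give $x\cdot\eta=qH_0$ and $\eta=2H_0x-qg$. Hence $\eta=2(g\cdot x)x-q(x)g$. We now use the coproduct $\Delta$ of $A$ for which the $x_i$ are primitive; it commutes with the $\nabla_i$. Write $a\circ a'=a\otimes a'+a'\otimes a$ and $a_j=Dx_j$. Then
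\[
\Delta a_j-a_j\otimes1-1\otimes a_j=2(g\cdot x)\circ x_j-g_j\sum_lx_l\circ x_l .
\]
The component of $\nabla_i\nabla_j(x_l\circ x_m)$ in $A_2\otimes A_2$ is $F_{il}\circ F_{jm}+F_{jl}\circ F_{im}$. So this component of the equation $\Delta(d^1a)_j=0$ reads
\[
8\sum_{i,l}g_l\,F_{il}\circ F_{ij}-2g_j\sum_{i,l}F_{il}\circ F_{il}=0.
\]
Choose $i<l$, both different from $j$. The coefficient of $F_{il}\circ F_{il}$ is $-4g_j$. Hence $g=0$.

Let $d\geq3$. The symbol of $[\partial_i,D]$ is $\partial\eta/\partial x_i$, and it vanishes by induction on $d$. Differentiating \eqref{eq:cone} with respect to $x_i$, we get $\eta_i(x)-\eta_i(y)=2\xi_iH$ in $\OO[y]$. The derivation $\xi_3\,\partial/\partial x_1-\xi_1\,\partial/\partial x_3$ of $\OO[y]$ kills the left-hand sides, but it does not kill the fraction $\xi_1/\xi_2$. Therefore $H=0$ in $\OO[y]$. So $\eta$ is invariant under null translations, and $\eta=0$.
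\end{proof}

\subsection{Triangular matrices}

From now on $D$ is a derivation with $D(A)\subset J$. Lift it to a derivation $\tilde D$ of the free algebra. For arbitrary $x,y,u\in k^n$, evaluate the $\tilde Dx_j$ at the matrices \eqref{eq:two}. The diagonal entries vanish, and the upper right entries form a vector $\beta(x,y)u$, where $\beta$ is a matrix of polynomials. With $\xi=x-y$, each coordinate of $\beta(x,y)u$ is a $k[x,y]$-linear combination of the expressions $\xi_iu_l-\xi_lu_i$. Hence
\[
\beta(x,x)=0,\qquad\beta(x,y)\xi=0.
\]
Suppose that $\xi$ is nonzero and null. The matrices \eqref{eq:two} satisfy the relations if and only if $\xi\cdot u=0$, and $1+\varepsilon D$ is an automorphism of $A\otimes k[\varepsilon]$, where $\varepsilon^2=0$. So $\beta(x,y)$ preserves $\xi^\perp$. It therefore acts on $E_\xi=\xi^\perp/k\xi$, a nondegenerate quadratic space of dimension $n-2$.

We call $y_0,\dots,y_m\in k^n$, with $m=2$ or $3$, a \emph{null polygon} if the vectors $\xi^a=y_{a-1}-y_a$, for $1\leq a\leq m$, and $\zeta=y_0-y_m$ are nonzero and null. For $m=3$ we also require that $\xi^1+\xi^2$ and $\xi^2+\xi^3$ be non-null.

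Given vectors $u\perp\xi$ and $v\perp\xi'$, which we say have \emph{momenta} $\xi$ and $\xi'$, put
\[
\Gamma(u,v)=(u\cdot v)(\xi-\xi')+2(\xi'\cdot u)v-2(\xi\cdot v)u .
\]
This is orthogonal to $\xi+\xi'$ when $\xi$ and $\xi'$ are null. For a null polygon and vectors $u^a\perp\xi^a$, define $\Theta(u^1,\dots,u^m)\in k^n/k\zeta$ by $\Theta=\Gamma$ if $m=2$, and by
\[
\Theta(u^1,u^2,u^3)=\Gamma(u^{12},u^3)+\Gamma(u^1,u^{23})+(u^1\cdot u^2)u^3-2(u^1\cdot u^3)u^2+(u^2\cdot u^3)u^1
\]
if $m=3$. Here $u^{ab}=-\Gamma(u^a,u^b)/q(\xi^a+\xi^b)$ has momentum $\xi^a+\xi^b$. These are the tree amplitudes of Yang-Mills theory, in the recursive form of Berends and Giele \cite{BG}.

\begin{lemma}\label{lem:ward}
The class $\Theta(u^1,\dots,u^m)$ depends only on the classes of the $u^a$ in $E_{\xi^a}$. There is an endomorphism $\beta'$ of $k^n/k\zeta$, depending on the polygon only through $y_0$ and $y_m$, such that
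\begin{equation}\label{eq:ward}
\sum_{a=1}^m\Theta\bigl(u^1,\dots,\beta(y_{a-1},y_a)u^a,\dots,u^m\bigr)=\beta'\,\Theta(u^1,\dots,u^m).
\end{equation}
\end{lemma}

\begin{proof}
Consider $n$-tuples $X$ of upper triangular matrices over $k[\varepsilon]$. We view their entries as vectors $X_{ab}$, $0\leq a\leq b\leq m$, and we assume that $X_{aa}=y_a$. Call $X$ \emph{admissible} if all entries of $r(X)=(r_j(X))_j$ vanish, except possibly the corner entry $(0,m)$. Conjugation by a unipotent upper triangular matrix preserves admissibility and does not change this corner.

The entry $(a,b)$ of $r(X)$ is a sum of three kinds of terms:
\begin{itemize}
\item the linear term $q(y_a-y_b)X_{ab}-((y_a-y_b)\cdot X_{ab})(y_a-y_b)$;
\item for $a<c<b$, with $u=X_{ac}$, $v=X_{cb}$, $\xi=y_a-y_c$ and $\xi'=y_c-y_b$, the term
\[
(u\cdot v)(\xi-\xi')+((\xi+2\xi')\cdot u)v-((2\xi+\xi')\cdot v)u,
\]
which equals $\Gamma(u,v)$ if $u\perp\xi$ and $v\perp\xi'$;
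\item if $b-a=3$, the three cubic terms in the definition of $\Theta$, with $u^c=X_{c-1,c}$.
\end{itemize}
So $X$ is admissible if and only if each $u^a=X_{a-1,a}$ is orthogonal to $\xi^a$ and, when $m=3$, the vectors $X_{02}-u^{12}$ and $X_{13}-u^{23}$ are multiples of $y_0-y_2$ and $y_1-y_3$ respectively. Conjugation by elementary matrices in the positions $(0,2)$ and $(1,3)$ removes these multiples. Thus the corner of $r(X)$ is $\Theta(u^1,\dots,u^m)$ modulo $\zeta$, for every admissible $X$. Conjugation by an elementary matrix in the position $(a-1,a)$ adds an arbitrary multiple of $\xi^a$ to $u^a$ and fixes the other $u^b$. This proves the first claim.

Let $X$ be admissible with entries in $k$, and put $X'_j=X_j+\varepsilon(\tilde Dx_j)(X)$. Then $r_j(X')=r_j(X)+\varepsilon(\tilde Dr_j)(X)$, and $\tilde Dr_j$ is a sum of terms $ar_lc$. The matrix $(ar_lc)(X)$ equals $a(y_0)c(y_m)r_l(X)$. So $X'$ is admissible, and the corner of $r(X')$ is obtained from that of $r(X)$ by applying $1+\varepsilon\beta'$, for a matrix $\beta'=\beta'(y_0,y_m)$. Taking all $u^a=0$ and $\zeta\cdot X_{0m}\neq0$ shows that $\beta'$ preserves $k\zeta$. Finally, $X'_{a-1,a}=(1+\varepsilon\beta(y_{a-1},y_a))u^a$, which gives \eqref{eq:ward}.
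\end{proof}

\begin{lemma}\label{lem:scalar}
If $\xi=x-y$ is nonzero and null, then $\beta(x,y)$ acts on $E_\xi$ as a scalar.
\end{lemma}

\begin{proof}
We may assume that $n\geq4$. Write $\beta_1=\beta(x,y)$. Let $e,f\in\xi^\perp$ be null vectors with $e\cdot f=1$. Choose a null vector $e'$ orthogonal to $e$ and $f$, with $e'\cdot\xi=1$, and let $U$ be the orthogonal complement of $\xi,e',e,f$. For $\mu\neq0$, consider the null polygon $x,\,y,\,y-\mu f$. Put $\beta_2=\beta(y,y-\mu f)$ and
\[
(e_1,f_1)=(\mu^{-1}e,\mu f),\qquad(e_2,f_2)=(e',\xi),\qquad(e_3,f_3)=(2e_2-2e_1,2\xi).
\]
Then $E_{\xi^a}=ke_a\oplus kf_a\oplus U$ for $a=1,2$, and
\[
\Theta(e_1,e_2)=e_3,\qquad\Theta(e_1,f_2)=\Theta(f_1,e_2)=f_3,\qquad\Theta(f_1,f_2)=0.
\]
If one argument of $\Theta$ lies in $U$ and the other is some $e_a$ or $f_a$, the value lies in $U$. Moreover $e_3$ and $f_3$ are independent modulo $U+k\zeta$. Set
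\[
\alpha_a=\beta_ae_a\cdot f_a,\qquad\delta_a=\beta_af_a\cdot e_a,\qquad\kappa_a=\beta_af_a\cdot f_a .
\]
Equation \eqref{eq:ward} for $(f_1,f_2)$ gives $\kappa_1+\kappa_2=0$. For $(e_1,f_2)$ and $(f_1,e_2)$ the right-hand sides of \eqref{eq:ward} agree, so
\[
\kappa_2e_3+(\alpha_1+\delta_2)f_3=\kappa_1e_3+(\delta_1+\alpha_2)f_3 .
\]
Hence $\kappa_1=0$ and $\alpha_1-\delta_1=\alpha_2-\delta_2$. In the last equation the left-hand side does not depend on $\mu$. The right-hand side is a polynomial in $\mu$ which vanishes at $0$, because $\beta(y,y)=0$. We conclude that
\[
\beta_1f\cdot f=0,\qquad\beta_1e\cdot f=\beta_1f\cdot e,
\]
for all $e,f$ as above. By the first identity, the quadratic form $u\mapsto\beta_1u\cdot u$ vanishes on the null cone of $E_\xi$, so it is a multiple of $q$. By the second, $\beta_1$ is symmetric on $E_\xi$, since the elements $e\wedge f$ span $\bigwedge^2E_\xi$. So $\beta_1$ is a scalar.
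\end{proof}

Call this scalar $b(x,y)$. It is a regular function on the complement of the diagonal in the normal variety $\Omega=\{(x,y):q(x-y)=0\}$. The diagonal has codimension $n-1\geq2$, so $b$ extends to $\Omega$. Restricting to a line $y=x-s\xi$ and using $\beta(x,x)=0$, we see that $b(x,x)=0$.

\begin{proposition}\label{prop:cobound}
There is $f\in S$ such that $b(x,y)=f(x)-f(y)$ on $\Omega$.
\end{proposition}

\begin{proof}
Fix $y_1,y_3$ with $q(y_1-y_3)\neq0$, and let $\Sigma=\{y:q(y-y_1)=q(y-y_3)=0\}$. This is a nondegenerate affine quadric with center $(y_1+y_3)/2$ in a hyperplane. It is irreducible, as $n\geq3$. We claim that
\begin{equation}\label{eq:const}
b(y_1,y_2)+b(y_2,y_3)\text{ does not depend on }y_2\in\Sigma.
\end{equation}
Fix $y_0\in\Sigma$. If $y_2\in\Sigma$ and $q(y_0-y_2)\neq0$, then $y_0,y_1,y_2,y_3$ is a null polygon. This applies to $y_2=y_1+y_3-y_0$, for which $\xi^3=-\xi^1$ and $s=q(\xi^1+\xi^2)=-q(\xi^2+\xi^3)$ is nonzero. In that case take $u^1=u^2=u^3=u$ orthogonal to $\xi^1$ and $\xi^2$, with $q(u)=1$. We find
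\[
u^{12}=(\xi^2-\xi^1)/s,\qquad u^{23}=(\xi^1+\xi^2)/s,\qquad\Gamma(u^{12},u)=\Gamma(u,u^{23})=-u,
\]
so $\Theta(u,u,u)=-2u\neq0$. Thus the map $\Theta$ is nonzero for all $y_2$ in a dense open subset of $\Sigma$. On this subset, \eqref{eq:ward} shows that $b(y_0,y_1)+b(y_1,y_2)+b(y_2,y_3)$ is an eigenvalue of the fixed endomorphism $\beta'(y_0,y_3)$. It takes finitely many values, so it is constant. This proves \eqref{eq:const}.

For a null vector $v$, and for $x,z\in k^n$ with $v\cdot(x-z)\neq0$, put
\[
s=\frac{q(x-z)}{2v\cdot(x-z)},\qquad c_v(x,z)=b(x,x-sv)+b(x-sv,z).
\]
This is a regular function, since $q(x-sv-z)=0$. By \eqref{eq:const}, the functions $c_v$ agree on a dense open set. They glue to a regular function on the complement of the diagonal of $k^n\times k^n$, hence to a polynomial $c(x,z)$.

Fix $x$ and $x'=x-\lambda v$, with $v\neq0$ null. The point $x-sv$ is unchanged if we replace $x$ by $x'$. Therefore
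\[
c(x,z)-c(x',z)=g(s),\qquad\text{where } g(T)=b(x,x-Tv)-b(x',x-Tv)\in k[T].
\]
The left-hand side is a polynomial in $z$, whereas $s$ is a rational function of $z$ which is not a polynomial. As $k[z]$ is integrally closed, $g$ must be constant. Its value is $g(\lambda)=b(x,x')$. We may thus take $f(x)=c(x,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:der}]
By Propositions \ref{prop:vanish} and \ref{prop:symbol}, it remains to show that a derivation $D$ with $D(A)\subset J$ is inner. If $\tilde f\in A$ lifts $f\in S$, the function $b$ of the derivation $\ad\tilde f$ is $f(x)-f(y)$. By Proposition \ref{prop:cobound} we may therefore assume that $b=0$, that is, $\beta(x,y)\xi^\perp\subset k\xi$. Put $a_j=Dx_j$. Then $\nabla_ia_j-\nabla_ja_i$ vanishes in all the representations \eqref{eq:two}, so it lies in $J^2$. In other words, $(a_j)_j$ defines a $1$-cocycle in the Koszul complex of $\xi_1,\dots,\xi_n$ on $M$. The first cohomology of this complex is $\Ext^1_{k[\xi]}(k,W)\otimes k[y]$.

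If $n\geq4$, this group is zero. After subtracting an inner derivation we have $D(A)\subset J^2$, and Proposition \ref{prop:vanish} applies.

Let $n=3$. The relations say that $G=(F_{23},F_{31},F_{12})$ satisfies $\nabla_iG_j=\nabla_jG_i$. This cocycle is not a coboundary, as $M$ starts in weight $2$. By Lemma \ref{lem:W}(iii), after subtracting an inner derivation we have $a_j\equiv G_jg$ modulo $J^2$, for some $g\in S$. Suppose that $g\neq0$. Conjugating $D$ by an automorphism $x_i\mapsto x_i+c_i$, we may assume that $g(0)\neq0$. The component of weight one of $D$ is then $x_j\mapsto g(0)G_j$, so $d^1G=0$. However,
\[
(d^1G)_1=-\sum_i[F_{i1},G_i]=-2[G_2,G_3],
\]
which is nonzero in $J^2/J^3=W^{\otimes2}\otimes k[y]$. Hence $g=0$, and Proposition \ref{prop:vanish} applies again.
\end{proof}

\section{The Hochschild and cyclic homology groups}\label{sec:hh}

\subsection{Generalities}

We denote Connes' operator by $B$, and we write $a\,da'$ for the Hochschild chain $a\otimes a'$. We shall work over one of two base rings $\Lambda$, each with an endomorphism $\sigma$:
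\begin{itemize}
\item $\Lambda=\ZZ_{(p)}$, with $\sigma$ the identity;
\item $\Lambda=\FF_2[q]$, with $q$ of weight $2$, $p=2$ and $\sigma(c)=c^2$.
\end{itemize}
In both cases $\sigma(c)\equiv c^p$ modulo $p$, and the functor $\sigma^*=\Lambda\otimes_{\sigma,\Lambda}-$ is exact. We give $1\otimes y$ the weight of $y$ multiplied by $p$.

For a free $\Lambda$-algebra $R$, put $L(R)=HH_0(R/\Lambda)$ and $N(R)=HH_1(R/\Lambda)$. We recall their description from \cite[Thm.~3.1.4]{Lod}. Let $v$ range over the nonempty words which are not proper powers, up to rotation, and let $e\geq1$. Then $L(R)$ has a basis consisting of $1$ and the $v^e$, and $N(R)$ has a basis consisting of the $v^{e-1}dv$. We have $B(v^e)=e\,v^{e-1}dv$, and $HH_i(R/\Lambda)=0$ for $i\geq2$.

The following form of the Cartier isomorphism is closely related to the restriction map for the polynomial Witt vectors of \cite{Kal3}.

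\begin{lemma}\label{lem:cartier}
There is an isomorphism $\gamma\colon\sigma^*(N/pBL)\to N/BL$, natural for all homomorphisms of free $\Lambda$-algebras, such that
\[
\gamma(1\otimes a^{e-1}da)=a^{pe-1}da\qquad(a\in R,\ e\geq1).
\]
If $p\Lambda=0$, then $1\otimes a\mapsto a^p$ is a natural isomorphism from $\sigma^*L$ onto $\Ker B$.
\end{lemma}

\begin{proof}
Define $\gamma$ by this formula on the basis of $N$. It is bijective, since the summand $\Lambda/e\Lambda$ of $N/BL$ is zero unless $p$ divides $e$. Naturality follows once we know the formula for all $a$.

First let $a=cv^j$, with $c\in\Lambda$ and $j\geq1$. The two sides are $j\sigma(c)^e$ and $jc^{pe}$ times $v^{pje-1}dv$. They agree in $N/BL$, because $\sigma(c)^e\equiv c^{pe}$ modulo $pe\Lambda$. If $a$ is a scalar, both sides vanish. So the formula holds for scalar multiples of words.

For $y=y_1+\dots+y_s$ in $\ZZ\langle y_1,\dots,y_s\rangle$ we have, with $|v|$ the length of $v$,
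\[
y^{e-1}dy=\sum_{|v|\text{ divides }e}v^{e/|v|-1}dv .
\]
To see this, apply $B$ to $y^e=\sum|v|\,v^{e/|v|}\in L$ and divide by $e$. In the same identity for $pe$, the terms in which $|v|$ does not divide $e$ have $pe/|v|$ prime to $p$, so over $\Lambda$ they lie in $BL$. Substituting the monomials of $a$ for the $y_i$ reduces the formula to the case already treated.

If $p\Lambda=0$, the map $a\mapsto a^p$ is well defined and additive on $L$, and $\Ker B$ has a basis consisting of $1$ and the $v^{pe}$. This gives the last claim.
\end{proof}

In the next lemma, Hilbert series record ranks over the weight zero part $\Lambda_0$ of $\Lambda$.

\begin{lemma}\label{lem:simp}
Let $A$ be a graded $\Lambda$-algebra which is a free $\Lambda$-module and is generated by finitely many elements of positive weight. There is a simplicial resolution $R_\bullet\to A$ by free graded $\Lambda$-algebras such that $L=L(R_\bullet)$ and $N=N(R_\bullet)$ have the following properties. In each weight, their normalized complexes are bounded and of finite rank. There is an exact sequence
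\begin{equation}\label{eq:les}
\dots\to\pi_{i+2}L\to\pi_iN\to HH_{i+1}(A/\Lambda)\to\pi_{i+1}L\to\pi_{i-1}N\to\cdots,
\end{equation}
with $\pi_0L=HH_0(A)$, and the composite $\pi_0L\xrightarrow{B}\pi_0N\to HH_1(A/\Lambda)$ is Connes' operator. Finally,
\begin{equation}\label{eq:euler}
\sum_i(-1)^i(\pi_iL)(t)=\Lambda(t)\Bigl(1+\sum_{l\geq1}\frac{\varphi(l)}{l}\log\frac{A(t^l)}{\Lambda(t^l)}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Build $R_\bullet$ from $\Lambda$ by attaching free generators, together with their degeneracies, in order of increasing weight. Suppose that there are finitely many nondegenerate generators of weight at most $m$, all of simplicial degree at most $d$. A letter is a degeneracy in all but at most $d$ directions, so every word of weight $m$ in simplicial degree greater than $md$ is degenerate. Hence the normalized complexes of $R_\bullet$, $L$ and $N$ in weight $m$ are bounded and of finite rank. Attaching a generator of weight $m$ leaves the lower weights unchanged, and adds one basis element to the normalized complex of $R_\bullet$ in weight $m$. Since $\Lambda_0$ is a principal ideal domain, finitely many such generators make $R_\bullet\to A$ a weak equivalence in weight $m$. This completes the construction.

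The spectral sequence $\pi_iHH_j(R_\bullet/\Lambda)\Rightarrow HH_{i+j}(A/\Lambda)$ has two rows, and it gives \eqref{eq:les}. The claim on $B$ follows from naturality for $R_0\to A$.

Let $X_j(t)$ count the generators of $R_j$. Counting words and necklaces gives
\[
R_j(t)=\frac{\Lambda(t)}{1-X_j(t)},\qquad L(R_j)(t)=\Lambda(t)\Bigl(1-\sum_{l\geq1}\frac{\varphi(l)}{l}\log(1-X_j(t^l))\Bigr).
\]
A simplicial module whose normalized complex has ranks $c_i$ has rank $\sum_ic_i\binom ji$ in degree $j$. So the coefficients of all these series are polynomials in $j$, and their values at $j=-1$ are Euler characteristics. Putting $j=-1$ in both identities gives \eqref{eq:euler}.
\end{proof}

Formula \eqref{eq:euler} is a version of the one found by K.~Igusa \cite{Ig}. We shall also need the conjugate spectral sequence of \cite{Kal2}, in the following graded form, which is valid for $p=2$ as well.

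\begin{lemma}\label{lem:hp}
Let $p$ be any prime, $A=\YM(n)_{\FF_p}$ and $m\geq1$. The $p$-th powers in $HH_0(A)_{pm}$ lie in the image of $HP_0(A)$. Suppose that $HH_3(A)_m=0$, or that $a\mapsto a^p$ is injective on $HH_0(A)_m$. Then
\[
\dim HC_i(A)_{pm}=\dim HH_0(A)_m+\dim HH_2(A)_m\qquad\text{for all }i\geq3.
\]
\end{lemma}

\begin{proof}
Let $C$ be a connected graded ring which is free of finite rank over $\ZZ$ in each weight, and let $\bar C=C/pC$. Periodic cyclic homology is the Tate construction for the circle action on the Hochschild complex \cite{Hoy}. For a complex of abelian groups with a circle action, the Tate construction for the subgroup $\ZZ/p$ is the derived reduction modulo $p$ of the one for the circle \cite[Lemma IV.4.12]{NS}. Thus the $\ZZ/p$-Tate hypercohomology of the Hochschild complex of $C$ in weight $pm$ is $HP_\bullet(\bar C)_{pm}$.

By edgewise subdivision \cite[\S1]{BHM}, we may compute it from the simplicial module $[i]\mapsto(C^{\otimes(i+1)})^{\otimes p}$, on which $\ZZ/p$ permutes the $p$ factors. Its normalized complex is bounded in each weight. For a free abelian group $Y$, the Tate cohomology of $Y^{\otimes p}$ is zero in odd degrees, and is $Y/pY$ in even degrees, by $y\mapsto y^{\otimes p}$. We obtain a convergent spectral sequence, natural in $C$,
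\[
E^2_{i,j}=\begin{cases}HH_i(\bar C)_m&j\text{ even},\\0&j\text{ odd},\end{cases}
\qquad\Longrightarrow\qquad HP_{i+j}(\bar C)_{pm}.
\]
Its edge map gives a composite $HH_0(\bar C)_m\to HP_0(\bar C)_{pm}\to HH_0(\bar C)_{pm}$. For $C=\ZZ[y]$, with $y$ of weight $m$, both arrows are isomorphisms, so $y$ is sent to $cy^p$ for some $c\neq0$. By naturality, the composite is $a\mapsto ca^p$ for every $C$. This proves the first claim.

For $C=\YM(n)_\ZZ$, the only possible differential is $d^3\colon HH_3(A)_m\to HH_0(A)_m$. By periodicity it is the same in all even rows. Its image is the kernel of the edge map, so either hypothesis forces $d^3=0$. By Proposition \ref{prop:res}, $HH_\bullet(A)_m$ has Euler characteristic zero, and $HC_i(A)=HP_i(A)$ in each weight for $i\geq3$. The formula follows.
\end{proof}

We finally recall Goodwillie's theorem that, over any base ring, the action of a derivation on cyclic homology kills the image of the periodicity map \cite{Good}, \cite[\S4.1]{Lod}. Apply it to the Euler derivation. In every weight which is invertible in $k$, we get exact sequences
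\begin{equation}\label{eq:good}
0\to HC_{i-1}(A)\to HH_i(A)\to HC_i(A)\to0 .
\end{equation}

\subsection{Odd primes}

Let $p$ be odd, $\Lambda=\ZZ_{(p)}$ and $A=\YM(n)_\Lambda$. By Theorem \ref{thm:der} and Proposition \ref{prop:res}, the series of $HH_3$ and $HH_2$ are $t^4$ and $nt^3+(\nu+1)t^4$, both over $\QQ$ and over $\FF_p$. By universal coefficients,
\begin{equation}\label{eq:free}
HH_i(A)\text{ is torsion-free for }i\geq1.
\end{equation}
Take $L$ and $N$ as in Lemma \ref{lem:simp}, and put $Q=N/BL$. Subscripts denote weights $m\geq1$. Then $Q_m$ is finite in each simplicial degree, and is zero if $p\nmid m$. The definition of $Q$ and Lemma \ref{lem:cartier} give two exact sequences of simplicial modules:
\begin{gather}
0\to L_m\xrightarrow{\ B\ }N_m\to Q_m\to0,\label{eq:Q1}\\
0\to L_m\xrightarrow{\,pB\,}N_m\to Q_{pm}\to0.\label{eq:Q2}
\end{gather}

\begin{proposition}\label{prop:odd}
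For every $m\geq1$ we have $\pi_iL_m=\pi_iN_m=0$ for $i\geq3$. The map $B\colon\pi_2L_m\to\pi_2N_m$ is injective, and so are all the maps $\pi_iN_m\to HH_{i+1}(A)_m$. In particular, $\pi_iN_m$ is torsion-free.
\end{proposition}

\begin{proof}
We argue by induction on $m$. First, $\pi_iQ_m=0$ for $i\geq3$. This is clear if $p\nmid m$. Otherwise it follows from \eqref{eq:Q2} and the statement for $m/p$, which shows in particular that $pB$ is injective on $\pi_2L_{m/p}$.

By \eqref{eq:Q1}, the map $\pi_iL_m\to\pi_iN_m$ is bijective for $i\geq3$ and injective for $i=2$. By \eqref{eq:les}, the map $\pi_{i+2}L_m\to\pi_iN_m$ is onto for $i\geq3$. These groups vanish for large $i$, so by descending induction they vanish for $i\geq3$. Hence $\pi_iN_m\to HH_{i+1}(A)_m$ is injective for $i\geq1$.

It remains to treat $i=0$. If $m\neq4$, then $\pi_2L_m\subset\pi_2N_m\subset HH_3(A)_m=0$, and \eqref{eq:les} applies. If $m=4$, then $B\colon\pi_0L_4\to\pi_0N_4$ is bijective. Moreover $B\colon HH_0(A)_4\to HH_1(A)_4$ is injective, because its composite with contraction by the Euler derivation is multiplication by $4$.
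\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}(i) and (ii)]
Part (ii) follows from \eqref{eq:free} and from the fact that $HH_3$ is a shift of the center, which is torsion-free of rank one.

By Proposition \ref{prop:odd}, the sequence \eqref{eq:les} breaks into sequences $0\to\pi_{i-1}N\to HH_i(A)\to\pi_iL\to0$. In positive weights, $\pi_iL$ and $\pi_iN$ have the same rank. Hence
\begin{equation}\label{eq:ranks}
(\pi_2L)(t)=t^4,\qquad(\pi_1L)(t)=(\pi_1N)(t)=nt^3+\nu t^4 .
\end{equation}
Let $T_m$ be the torsion submodule of $HH_0(A)_m$. The map $\pi_0L_m\to\pi_0N_m$ has finite kernel and torsion-free target, so its kernel is $T_m$. By \eqref{eq:Q1},
\[
T_m=\Coker(\pi_1N_m\to\pi_1Q_m).
\]
Thus $T_m=0$ if $p\nmid m$. For $m\neq3,4$ we have $\pi_1N_m=0$. For $m=3,4$ we have $\pi_1Q_m=0$: this is clear unless $m=p=3$, and then it follows from \eqref{eq:Q2} in weight one. So $T_m=\pi_1Q_m$ for all $m$, and $T_3=T_4=0$. Now \eqref{eq:Q2} gives
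\[
0\to\Coker\bigl(pB\colon\pi_1L_m\to\pi_1N_m\bigr)\to T_{pm}\to T_m\to0 .
\]
If $m\neq3,4$, we get $T_{pm}\simeq T_m$. If $m=3$ or $4$, then $B$ is onto $\pi_1N_m$, because $\pi_1Q_m=0$. In that case $T_{pm}\simeq\pi_1N_m/p\,\pi_1N_m$, which is $(\ZZ/p)^n$ or $(\ZZ/p)^\nu$ respectively. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $p\neq2$]
By \eqref{eq:euler} and \eqref{eq:ranks}, the ranks of $HH_0(A)$ have series $1+\chi(t)+nt^3+(\nu-1)t^4$. Those of $HH_1(A)$ have series $(\pi_0N)(t)+(\pi_1L)(t)=\chi(t)+2nt^3+(2\nu-1)t^4$. This is the answer over $\QQ$. Over $\FF_p$, Theorem \ref{thm:int}(i) and \eqref{eq:free} add $\tau_p(t)$ to both series.

In weight zero, cyclic homology is that of the ground field. In invertible weights it is given by \eqref{eq:good}. It remains to treat $\bar A=A/pA$ in the weights $pm$.

We check that Lemma \ref{lem:hp} applies. Only $m=4$ needs an argument. Let $a\in R_0$ have weight $4$, and suppose that $a^p=pc$ in $\pi_0L$. Applying $B$ and dividing by $p$ in the torsion-free module $\pi_0N$, we get $a^{p-1}da=Bc$. So $\gamma(da)=0$ in $\pi_0Q_{4p}$, and $Ba\in pB(\pi_0L_4)$ by \eqref{eq:Q2}. As $B$ is bijective in weight $4$, the class of $a$ in $HH_0(\bar A)$ is zero, as required.

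Hence $\dim HC_i(\bar A)_{pm}$ is the coefficient of $t^{pm}$ in $P(t)$, for $i\geq3$. Since $HH_3(\bar A)_{pm}=0$, Connes' exact sequence extends this to $i=2$. It also extends it to $i=1$ when $HH_2(\bar A)_{pm}=0$, that is, unless $pm=3$. In weight $3=p$ we have the exact sequence
\[
0\to HC_3\to HC_1\to HH_2\to HC_2\to HC_0\xrightarrow{B}HH_1 .
\]
Here $HC_2$ has dimension $n$, and $\Ker B$ contains the independent classes $x_i^3$. So $HC_2\to HC_0$ is injective, and $\dim HC_1=n+\dim HC_3$, as stated.
\end{proof}

\subsection{The prime two}

Let $k=\FF_2$ and $A=\YM(n)_k$. Now $r_j=[q,x_j]$. Hence $A$ is the algebra over the polynomial ring $K=k[q]$ with generators $x_i$ and the single relation $\sum_ix_i^2=q$. Over $K$ it behaves like a preprojective algebra, and the formula for $h$ resembles the ones obtained in characteristic zero in \cite{EG}.

\begin{lemma}\label{lem:rel}
The algebra $A$ is free over $K$, and its center is $K$. We have $HH_i(A/K)=0$ for $i\geq3$, $HH_2(A/K)\simeq K[-2]$, and $HH_1(A/K)(t)=HH_0(A)(t)-1$.
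\end{lemma}

\begin{proof}
Use the generators $u=x_1+x_2$, $v=x_1+x_3$, $z=x_1+x_2+x_3$ and $x_4,\dots,x_n$. The relation becomes $vu=uv+z^2+\sum_{i\geq4}x_i^2+q$. Order words by length and then lexicographically, with $v$ the largest letter. By the diamond lemma, the words not containing $vu$ form a $K$-basis. Let $w$ be the largest basis word in a nonzero central element. Commuting with $z$ gives $zw=wz$ as words, so $w=z^j$. Commuting with $u$ then gives $uz^j=z^ju$, so $j=0$. Thus the center is $K$.

The exact sequence of this presentation is
\[
A\otimes_KA[-2]\to(A\otimes_KA[-1])^n\to A\otimes_KA\to A\to0 .
\]
Its first map is injective, because $A(t)=K(t)/(1-nt+t^2)$. So $HH_\bullet(A/K)$ is the homology of a complex $A[-2]\to A[-1]^n\to A$, whose first map is $a\mapsto([a,x_i])_i$. This gives $HH_i(A/K)$ for $i\geq2$, and the Euler characteristic gives the last formula.
\end{proof}

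Put $s=\sum_ix_i$. In $HH_0(A)$ we have $q^{2j+1}=(q^js)^2$, so every element of $K$ is a square there. The classes $q^j$ and $q^js$ are linearly independent, since they map to distinct powers of $s$ in $k[x]$. Let
\[
\Phi\colon\sigma^*HH_0(A)\to HH_0(A),\qquad f\otimes a\mapsto fa^2 .
\]

\begin{proposition}\label{prop:two}
We have $HH_0(A)(t)=h(t)$, and squaring is injective on $HH_0(A)$. The kernel of $B\colon HH_0(A)\to HH_1(A/K)$ is $\im\Phi\oplus Kw$, where $Kw$ is free on a class $w$ of weight $4$.
\end{proposition}

\begin{proof}
Note that $\sigma^*Y=(1\otimes Y)\oplus(q\otimes Y)$ for every $K$-module $Y$. The element $\theta=1\otimes s+q\otimes1$ has weight $2$ and lies in $\Ker\Phi$. For $f_0,f_1\in K$ we have
\[
(f_0^2+qf_1^2)\,\theta=1\otimes(f_0s+qf_1)+q\otimes(f_0+f_1s),
\]
and the second summand vanishes only if $f_0=f_1=0$. Hence $K\theta\simeq K[-2]$, and $K\theta$ meets $1\otimes HH_0(A)$ trivially.

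Take $L$ and $N$ as in Lemma \ref{lem:simp}, with $\Lambda=K$, and put $I=BL$. Lemma \ref{lem:cartier} gives exact sequences
\begin{equation}\label{eq:I}
0\to\sigma^*L\to L\to I\to0,\qquad0\to I\to N\to\sigma^*N\to0 .
\end{equation}
We show by induction on the weight that $\pi_iL=0$ for $i\geq1$ and $\pi_iN=0$ for $i\geq2$. This is clear in weight zero. In a positive weight, $\sigma^*L$ and $\sigma^*N$ only involve smaller weights of $L$ and $N$. So \eqref{eq:I} gives isomorphisms $\pi_iL\simeq\pi_iI\simeq\pi_iN$ for $i\geq2$, an injection $\pi_1I\to\pi_1N$, and an exact sequence
\[
0\to\pi_1L\to\pi_1I\to\Ker\Phi\to0 .
\]
By \eqref{eq:les} and Lemma \ref{lem:rel}, the map $\pi_{i+2}L\to\pi_iN$ is onto for $i\geq2$. By descending induction, $\pi_iL=\pi_iN=0$ for $i\geq2$. Then $\pi_1N\simeq HH_2(A/K)\simeq K[-2]$ in this weight. Since $\Ker\Phi$ contains $K\theta\simeq K[-2]$, a comparison of dimensions gives
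\[
\pi_1L=0,\qquad\Ker\Phi=K\theta,\qquad\pi_1I=\pi_1N .
\]
This completes the induction.

Now \eqref{eq:euler} gives $HH_0(A)(t)=h(t)$, and $\Ker\Phi=K\theta$ shows that squaring is injective. Finally, $\pi_0I=\Coker\Phi$ and $\pi_0N=HH_1(A/K)$. By \eqref{eq:I}, the kernel of $\pi_0I\to\pi_0N$ is $\sigma^*\pi_1N\simeq K[-4]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $p=2$]
Let $C(-)$ denote the Hochschild complex over $k$. The relative Hochschild complex of $A/K$ is $C(A)\otimes^{\mathbf L}_{C(K)}K$, and the homology of $C(K)$ is $K\oplus K\,dq$. This gives an exact sequence
\[
\dots\to HH_{i-1}(A/K)\,dq\to HH_i(A)\to HH_i(A/K)\to HH_{i-2}(A/K)\,dq\to\cdots,
\]
in which $dq$ has weight $2$. The composite $HH_{i-1}(A)\to HH_{i-1}(A/K)\to HH_i(A)$ is multiplication by $dq$.

In $HH_1(A)$ we have $dq=B(s^2)=0$. So the image of $HH_2(A/K)\simeq K[-2]$ in $HH_0(A)\,dq$ contains $K\,dq$. By dimensions, this map is injective with image $K\,dq$. We obtain
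\begin{gather*}
HH_3(A)\simeq K[-4],\qquad HH_2(A)\simeq HH_1(A/K)\,dq,\\
0\to(HH_0(A)/K)\,dq\to HH_1(A)\to HH_1(A/K)\to0 .
\end{gather*}
With Lemma \ref{lem:rel} and Proposition \ref{prop:two}, this proves the formulas for Hochschild homology. The formulas for $HC_i$ with $i\geq3$ follow from Lemma \ref{lem:hp} and \eqref{eq:good}.

For $HC_1$ and $HC_2$ we use the products induced by the algebra map $K\otimes A\to A$. The operator $B$ satisfies the Leibniz rule for the action of $HH_\bullet(K)$, and Connes' exact sequence is linear over $HC^-_0(K)$; see \cite{HJ}. The element $q^2$ lifts to $HC_0^-(K)$, since $B(q^2)=0$ and $HH_i(K)=0$ for $i\geq2$.

Let $Z$ be the kernel of $B\colon HH_0(A)\to HH_1(A)$. We have $Bw=c\,dq$, for some $c$ of weight $2$. Since $B^2=0$, the image of $Bc$ in $HH_1(A/K)$ is zero. So $c\in\im\Phi$, and in weight $2$ this means that $c$ is a square. Replacing $w$ by $w+qc$, we may assume that $Bw=0$. By Proposition \ref{prop:two}, every element of $Z$ has the form $a^2+qa'^2+f(q)w$, and
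\[
B\bigl(a^2+qa'^2+f(q)w\bigr)=\Bigl(a'^2+\frac{df}{dq}\,w\Bigr)dq .
\]
This vanishes exactly when $df/dq=0$ and $a'^2\in K$. In that case $qa'^2\in K$ is a square. Therefore
\[
Z=\{\text{squares}\}\oplus k[q^2]w,\qquad Z(t)=h(t^2)+\frac{t^4}{1-t^4}.
\]
As $HC_1(A)$ is the cokernel of $B$, its series is $HH_1(A)(t)-h(t)+Z(t)$. This is the stated formula.

Finally, consider the exact sequence $0\to HC_4(A)\to HC_2(A)\xrightarrow{B}HH_3(A)$. We have $HH_2(A)=HH_1(A)\,dq$. Also $HH_2(A)\,dq=0$, because the map $HH_2(A)\to HH_2(A/K)$ is zero. By the Leibniz rule, $B$ vanishes on $HH_2(A)$. So the last map of the sequence factors through a $k[q^2]$-linear map $\delta\colon Z\to HH_3(A)$, whose kernel is the image of $HC_4(A)=HP_0(A)$. By Lemma \ref{lem:hp}, this kernel contains the squares. In weight $4$ it contains nothing else, since $\dim HC_4(A)_4=\dim HH_0(A)_2$. Hence $\delta(w)\neq0$. As $HH_3(A)$ is free over $K$, the image of $\delta$ has series $t^4/(1-t^4)$. This gives $HC_2(A)(t)$.
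\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}(iii)]
Let $A=\YM(n)_\ZZ$. By Proposition \ref{prop:res}, the torsion of $HH_2(A)$ in weight $d+4$ is that of the cokernel of $d^0\colon A_d\to A_{d+1}^n$. We know the center of $A/pA$ for every prime $p$. It follows that this torsion is zero unless $d=2m$ with $m\geq1$, and that it is then a cyclic $2$-group. Its order is the largest $2^j$ for which some $c\in A_{2m}$, congruent to $q^m$ modulo $2$, is central modulo $2^j$.

Write $\ad q=2\psi$, and let $\rho$ be right multiplication by $q$. Then
\[
\ad q^m=(\rho+2\psi)^m-\rho^m=\sum_{i\geq1}\binom mi2^i\psi^i\rho^{m-i}.
\]
Each coefficient equals $2m\binom{m-1}{i-1}2^{i-1}/i$, so it is divisible by the largest power of $2$ dividing $2m$. This gives the lower bound.

For the upper bound, map $A$ to the Weyl algebra over $\ZZ$ by $x_1\mapsto T$, $x_2\mapsto d/dT$ and $x_i\mapsto0$ for $i\geq3$. In the image of $c$, the coefficient of $T^{2m}$ is odd. So the coefficient of $T^{2m-1}$ in the image of $[x_2,c]$ is an odd multiple of $2m$. Hence $2^j$ divides $2m$.
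\end{proof}

\end{document}
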